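\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\cals{\mathcal{S}}
\def\Kh{\mathit{Kh}}

\begin{document}
\title{A topologically slice knot of genus one with $\tau \ne s/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Livingston proved that the Ozsv\'ath-Szab\'o and Rasmussen invariants, $\tau$ and $s/2$, differ on some knot of Alexander polynomial one, and deduced that the smooth concordance group of topologically slice knots has a $\zz^3$ summand. His example has genus three and depends on machine calculations of Khovanov homology. This note gives a proof that needs no machine. The example bounds a plumbing of two annuli, its Alexander polynomial is a $2\times 2$ determinant, and the one value of $s$ required is found from the skein exact sequence.
\end{abstract}
\vskip.3in

The concordance invariants $\tau$ and $s/2$ of \cite{os, ra} were first distinguished by Hedden and Ording~\cite{ho}. Their examples are among the knots $D_+(T_{2,m},t)$, the positively clasped $t$-twisted doubles of two-strand torus knots; $\tau$ was found by hand and $s$ by computer. Livingston~\cite{liv2} then showed that the invariants also differ on a knot of Alexander polynomial one, which is topologically slice by Freedman's theorem~\cite{fr}. He summed three Hedden-Ording knots and reattached one band of the Seifert surface so as to make a $6\times 6$ determinant trivial. For the mod $2$ version of $s$, Lewark and Zibrowius~\cite{lz} have found genus one examples, using immersed curves and computer calculation.

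This note reproves Livingston's theorem in the following form: {\sl there is a genus one knot $J$ with Alexander polynomial one, $s(J)=2$, and $\tau(J)\le 0$.} Section~1 derives this from one value of $\tau$ and one value of $s$ on doubled knots. The value of $\tau$ is quoted from~\cite{ho}, as it is in~\cite{liv2}. The value of $s$ is obtained by hand in Section~2. For a reader who accepts the computer results in~\cite{ho}, Section~1 is already a complete proof.

The consequence for the group $\cals$ of smooth concordance classes of topologically slice knots follows as in~\cite{liv2}. Let $\delta$ be the integer-valued homomorphism of Manolescu and Owens. On the polynomial one knots $D_+(T_{2,3},0)$ and $D_+(T_{2,5},0)$, the triple $(\tau,s/2,\delta)$ takes the values $(1,1,-4)$ and $(1,1,-8)$, by \cite[Theorem~2]{ln} and \cite[Theorem~1.5]{mo}. Together with the value on $J$, these form a matrix of determinant $4(1-\tau(J))\neq 0$. Thus $\cals$ maps onto a free abelian group of rank three, and so has a summand isomorphic to $\zz\oplus\zz\oplus\zz$.

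The tools are familiar. Bounding such invariants by passing to a subsurface is a method of Rudolph~\cite{ru} and Livingston~\cite{liv1}; compare Park's connected sum inequality for doubles~\cite{pa}. The knots of Section~1 belong to a family for which Levine~\cite{le} computed $\tau$. Section~2 combines the grading used by Ng~\cite{ng} with the stabilization argument for torus links of Sto\v{s}i\'c~\cite{st} and Rozansky~\cite{ro}; see also~\cite{wi}. Tagami~\cite{ta} applied the skein sequence in a related way to doubles with many twists.

\section{A plumbing of two annuli with $\tau\ne s/2$.}

Let $\nu$ be either $\tau$ or $s/2$, with $s$ defined over $\qq$ and signs chosen so that $\nu(T_{2,3})=1$. Then $\nu$ is additive under connected sum, and it changes by at most $g$ across a cobordism of genus $g$~\cite{os, ra}. Fix an odd integer $m\ge 25$ and put $T=T_{2,m}$. We use two values:
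\begin{align}
\tau(D_+(T,m-1))&=0, \label{tau}\\
s(D_+(T,m))&=2. \label{s}
\end{align}
The first is a case of \cite[Theorem~1.2]{ho}, which gives $\tau(D_+(T_{2,2n+1},t))=0$ for all $t\ge 2n$; see also~\cite{he}. The second is proved in Section~2. (Both also hold for $m=5$, where (\ref{s}) is one of the computer results in~\cite{ho}, and the rest of this section applies to that case unchanged.)

Let $F(K,t;K',t')$ be the genus one surface obtained by plumbing two annuli, with cores $K$ and $K'$ and framings $t$ and $t'$. We view it as a disk with two bands. Only $T$ and the unknot $U$ will occur as cores, so their orientations do not matter. The boundary of $F(K,t;U,-1)$ is $D_+(K,t)$, and that of $F(U,-1;U,-1)$ is $T_{2,3}$. The example is
\[
J=\partial F(T,m;T,0), \qquad\text{with Seifert matrix}\quad
V=\begin{pmatrix} m&1\\ 0&0\end{pmatrix}.
\]
Since $\det(V-xV^{t})=x$, the knot $J$ has Alexander polynomial one.

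Call one of these surfaces $F$ {\it sharp} for $\nu$ if $\nu(\partial F)=1$, the largest value the genus allows. The following observation controls both $s(J)$ and $\tau(J)$.

\medskip
\noindent$(*)$ {\sl Let $F$ and $F'$ be sharp, and let one band of $F'$ have core $C$ and framing $u$. Tie $C$ into one band of $F$ and add $u$ to the framing of that band. The resulting surface $F''$ is sharp.}
\medskip

To see this, place $F'$ in a small ball beside the chosen band of $F$, and join the two bands along their edges to form the boundary connected sum $G$ of $F$ and $F'$. Take the band sum, within $G$, of the cores of these two bands. This curve meets the other core of $F$ once, and a neighborhood in $G$ of the two curves is $F''$. The rest of $G$ gives a genus one cobordism from $\partial F''$ to $\partial F\,\#\,\partial F'$. Hence $\nu(\partial F'')\ge 2-1$, which proves $(*)$.

Take $\nu=s/2$. By (\ref{s}), the surface $F(T,m;U,-1)$ is sharp. Applying $(*)$ to two copies of it, with $(C,u)=(T,m)$, shows that $F(T,m;T,m-1)$ is sharp. Applying $(*)$ another $m-1$ times, with $(C,u)=(U,-1)$, lowers the second framing to $0$. Thus $s(J)=2$.

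Take $\nu=\tau$, and suppose that $F(T,m;T,0)$ is sharp. Use $(*)$ to tie its first band into a band of the sharp surface $F(U,-1;U,-1)$. Then $F(T,m-1;U,-1)$ is sharp, contrary to (\ref{tau}). Thus $\tau(J)\le 0$, and in particular $\tau(J)\ne s(J)/2$.

\section{The Rasmussen invariant of $D_+(T_{2,m},m)$.}

It remains to prove (\ref{s}). For any knot, the rational Khovanov homology $\Kh^{h,q}$ is nonzero at $(h,q)=(0,s\pm1)$~\cite{ra}. A genus one knot has $s\in\{-2,0,2\}$, so it is enough to show that $\Kh^{0,-1}(D_+(T,m))=0$.

For an unoriented diagram $D$, let $H^{i,j}(D)$ be the homology of Khovanov's cube of smoothings~\cite{kh} with no degree shifts. That is, $i$ counts the $1$-smoothings, $j$ is the sum of the degrees $\pm1$ of the labels on the circles, and the differential has bidegree $(1,-1)$. Let $\mu(D)$ be the least $j$ in which this homology is nonzero. If $D$ is oriented, with writhe $w$ and with $n_-$ negative crossings, then
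\[
\Kh^{h,q}=H^{h+n_-,\,q-h-w}(D).
\]
It follows that $\mu+w$ is an invariant of oriented links, equal to $-1$ for the unknot. If $D_0$ and $D_1$ are the two smoothings of $D$ at a crossing, there is an exact sequence
\begin{equation}\label{les}
H^{i-1,j}(D_1)\to H^{i,j}(D)\to H^{i,j}(D_0)\to H^{i,j-1}(D_1).
\end{equation}
Call the crossing {\it removable} if $\mu(D_1)\ge -1$. In that case $H^{i,j}(D)\cong H^{i,j}(D_0)$ for all $j\le -2$. For a braid generator $\sigma_a$, the $0$-smoothing deletes the letter, and the $1$-smoothing replaces it with a cap and cup $e_a$.

Consider the $4$-braid words
\[
X=\sigma_2\sigma_1\sigma_3\sigma_2,\qquad Y=X\sigma_1\sigma_3 .
\]
Here $X$ carries one pair of strands across the other, and $Y$ is the positive half twist. Let $L$ be the closure of $X^m$. It bounds the blackboard framed annulus along the usual diagram of $T$, which has framing $m$. We claim that
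\begin{equation}\label{van}
H^{i,j}(L)=0\qquad\text{for $j\le -2$ and $i>48$.}
\end{equation}
The closure of $Y^8$ has only $48$ crossings. So it suffices to pass from the closure of $Y^m$ both to $L$ and to the closure of $Y^8$ by deleting removable crossings.

To reach $L$, note that the closure of $Y^m$ bounds the same annulus with $2m$ half twists inserted. Delete these one at a time. At each step the $1$-smoothing cuts the twisted band open to a disk, so it is a diagram of the unknot. The two edges of the band then run in opposite directions. Hence each $X$ contributes $0$ to the writhe and each remaining half twist contributes $-1$. Thus $\mu=-1-w\ge -1$, and the crossing is removable.

To reach $Y^8$, delete letters from the left of $Y^m$. At each step the $1$-smoothing $D_1$ is the closure of $\beta Y^n e_a$, where $n\ge 8$ and $\beta$ is a positive word of at most five letters. Pull the cap of $e_a$ through the $n$ half twists. This gives a diagram $E_n$ of the same link, whose crossings are those of $\beta$ and a row of $n$ half twists in the other two strands. The two strands of the cap had $n$ negative crossings with each other in $Y^n$, and their crossings with the other strands cancelled in pairs. The writhe has therefore risen by $n$, and
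\[
\mu(D_1)=\mu(E_n)+n .
\]
Let $E_k$ be the same diagram with $k$ half twists in the row, and let $E_\infty$ have a cap and cup in place of the row. The smoothings of $E_k$ at a crossing of the row are $E_{k-1}$ and a copy of $E_\infty$ with $k-1$ negative kinks. Negative kinks raise $\mu$, so (\ref{les}) and induction give $\mu(E_n)\ge\min\{\mu(E_0),\mu(E_\infty)\}$. Each of $E_0$ and $E_\infty$ is the closure of $\beta$ followed by four disjoint arcs. Its all-$0$ smoothing has at most four circles, so each of its smoothings has at most $4+5$ circles, and its $\mu$ is at least $-9$. Thus $\mu(D_1)\ge n-9\ge -1$, and the crossing is removable. This proves (\ref{van}).

Finally, the standard diagram $W$ of $D_+(T,m)$ is obtained from $L$ by cutting the annulus and joining the ends with a clasp of two positive crossings. It has $w=2$ and $n_-=2m$, so $\Kh^{0,-1}(D_+(T,m))=H^{2m,-3}(W)$. The smoothings of the clasp give $L$ with an extra circle (for $00$), two copies of $L$ (for $01$ and $10$), and an unknot diagram $O$ of writhe zero (for $11$). By (\ref{les}), the group $H^{2m,-3}(W)$ vanishes provided that
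\[
H^{2m,-2}(L)\oplus H^{2m,-4}(L),\qquad H^{2m-1,-3}(L),\qquad H^{2m-2,-3}(O)
\]
all vanish. The groups of $L$ vanish by (\ref{van}), since $2m-1>48$. The last vanishes since $\mu(O)=-1$. Hence $s(D_+(T,m))=2$.

\end{document}
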